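\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Sharp threshold for 2d Dirac-Klein-Gordon]{The sharp regularity threshold for the Dirac-Klein-Gordon equations in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The threshold for local well-posedness of the Dirac-Klein-Gordon equations in two space dimensions, with spinor data in $H^s$, is shown to be $s=-1/4$. Well-posedness was previously known for $s>-1/5$. For $s<-1/4$ we prove norm inflation, whichever normed spaces are used for the scalar field. With the scalar field in $H^r$, we determine up to its boundary the set of all $(s,r)$ for which the flow is smooth. To get past the range of the Bourgain spaces, we measure the spinor generated by two high frequency waves in a norm based on $L^1_x$.
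\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirac-Klein-Gordon system (DKG) on $\R^{1+2}$,
\begin{subequations}\label{DKG}
\begin{align}
  (-i\partial_t - i\alpha\cdot\nabla + M\beta)\psi &= \phi\beta\psi,
  \\
  (\square + m^2)\phi &= \ip{\beta\psi}{\psi},
\end{align}
\end{subequations}
together with the Cauchy data
\begin{equation}\label{Data}
  \psi(0,x) = \psi_0(x), \qquad \phi(0,x) = \phi_0(x), \qquad \partial_t\phi(0,x) = \phi_1(x).
\end{equation}
The spinor $\psi$ takes values in $\C^2$, with inner product $\ip{z}{z'} = (z')^*z$, and the scalar field $\phi$ is real. The masses $M,m$ are arbitrary real constants, and $\square = \partial_t^2-\Delta$. For the Dirac matrices we take
\[
  \alpha^1 = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix},
  \qquad
  \alpha^2 = \begin{pmatrix} 0 & -i \\ i & 0 \end{pmatrix},
  \qquad
  \beta = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.
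\]

The system is the classical model of a fermion field with a Yukawa coupling to a meson field. It conserves the charge $\int \abs{\psi}^2\,dx$. We ask how far below the charge class one can go with data in
\[
  \HH^{s,r} := H^s(\R^2;\C^2) \times H^r(\R^2;\R) \times H^{r-1}(\R^2;\R).
\]

Two symmetries suggest limits. The first is the dilation
\begin{equation}\label{Scaling}
  \psi(t,x) \longrightarrow \ell^{3/2}\psi(\ell t,\ell x),
  \qquad
  \phi(t,x) \longrightarrow \ell\,\phi(\ell t,\ell x) \qquad (\ell>0),
\end{equation}
which multiplies the masses by $\ell$ and has the critical exponents $(s,r)=(-1/2,0)$. The second is Lorentz invariance. Heuristically, a dilation combined with a boost squeezes a solution of unit size into a moving rectangle with sides $\lambda^{-1}$ and $\lambda^{-1/2}$, without changing its time scale. The norms of the two fields then become $\lambda^{s+1/4}$ and $\lambda^{r-1/4}$, which points to the larger exponents $(s,r)=(-1/4,1/4)$.

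Low regularity solutions of \eqref{DKG} with positive $s$ were constructed by Bournaveas \cite{Bournaveas}. D'Ancona, Foschi and Selberg found the complete null structure of DKG in \cite{DFS3d}, and used it in \cite{DFS2d} to prove local well-posedness in $\HH^{s,r}$ for
\begin{equation}\label{OldRegion}
  \max\left(\frac14-\frac s2,\frac14+\frac s2,s\right) < r < \min\left(\frac34+2s,\frac34+\frac{3s}2,1+s\right).
\end{equation}
This range is nonempty exactly when $s>-1/5$. Gr\"unrock and Pecher \cite{GP} then obtained global solutions in the charge class, and Pecher \cite{Pecher} extended the local theory to Fourier-Lebesgue spaces. In Sobolev spaces the bound $s>-1/5$ has remained the best one known, and the value of the threshold is recorded as an open problem in the recent paper of Borges \cite{Borges}.

The corresponding question has been answered for two neighbouring problems. For DKG on the line the threshold is $s=-1/2$; see Machihara, Nakanishi and Tsugawa \cite{MNT} and Machihara and Okamoto \cite{MO}. For the Maxwell-Dirac system on the line, Selberg and Tesfahun \cite{ST1} proved well-posedness at $s=0$, and ill-posedness for $s<0$ with any data spaces for the potential. They extended the negative result to dimensions two and three in \cite{ST2}.

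We show that for \eqref{DKG} the threshold is $s=-1/4$. The positive half of this statement is as follows.

\begin{theorem}\label{Thm1}
The problem \eqref{DKG}, \eqref{Data} is locally well posed in $\HH^{s,r}$ if
\begin{equation}\label{Region}
  \max\left(\frac14,s\right) < r < \min\left(\frac34+2s,1+s\right).
\end{equation}
More precisely, for each $R>0$ there is a $T>0$ such that all $H^\infty$ data in the open ball of radius $R$ in $\HH^{s,r}$ have $H^\infty$ solutions on $[-T,T]$. The resulting map
\[
  (\psi_0,\phi_0,\phi_1) \longmapsto (\psi,\phi,\partial_t\phi) \in C([-T,T];\HH^{s,r})
\]
has a unique continuous extension to the whole ball, and the extension is Lipschitz and real analytic.
\end{theorem}

\begin{remark}
The range \eqref{Region} is nonempty for every $s>-1/4$. It is obtained from \eqref{OldRegion} by deleting three conditions, so the theorem also contains new cases when $-1/5<s<0$ and when $0<s<1/2$.
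\end{remark}

\begin{remark}
Uniqueness is asserted among limits of smooth solutions. For these limits the products in \eqref{DKG} are defined by their Littlewood-Paley expansions, and the equations hold in the sense of distributions.
\end{remark}

Below $s=-1/4$, no choice of spaces for the scalar field restores well-posedness.

\begin{theorem}\label{Thm2}
Let $s<-1/4$, let $D_0,D_1$ be any normed spaces containing $C_c^\infty(\R^2;\R)$, and put $\HH = H^s \times D_0 \times D_1$. There are times $t_n \to 0^+$ and smooth solutions $(\psi_n,\phi_n)$ of \eqref{DKG} on $[0,t_n]\times\R^2$, with supports shrinking to the origin, such that
\[
  \norm{(\psi_n,\phi_n,\partial_t\phi_n)(0)}_{\HH} \to 0,
  \qquad
  \norm{(\psi_n,\phi_n,\partial_t\phi_n)(t_n)}_{\HH} \to \infty.
\]
\end{theorem}

For a smooth flow, each of the four conditions in \eqref{Region} is also necessary, up to equality.

\begin{theorem}\label{Thm3}
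Suppose that, for some $T>0$, the solution map for smooth data extends to a $C^2$ map from a neighbourhood of zero in $\HH^{s,r}$ into $C([0,T];\HH^{s,r})$. Then
\[
  \max\left(\frac14,s\right) \le r \le \min\left(\frac34+2s,1+s\right).
\]
\end{theorem}

\begin{remark}
We do not treat the boundary of \eqref{Region}, including its vertex $(-1/4,1/4)$. At exterior points with $s \ge -1/4$ we exclude only a $C^2$ flow.
\end{remark}

The idea behind Theorem \ref{Thm1} has a parallel in \cite{ST1}. There the Sobolev scale is unsuitable for the potential, and the remedy is to put its quadratic source in $L^1_x$, by the Cauchy-Schwarz inequality, and to measure the potential in a norm which retains this information. We apply a similar remedy to a part of the spinor. The condition $r>1/4-s/2$ in \eqref{OldRegion} arises when two almost parallel waves of high frequency drive a spinor of much lower frequency. Near the vertex this spinor can be too large in the usual Bourgain norm. However, its source $\phi\beta\psi$ obeys an $L^1_x$ bound with no loss in the ratio of the frequencies. We keep that bound in the iteration, and pair it with $L^4_tL^\infty_x$ bounds for the other two waves in the next interaction. The formulation of Theorem \ref{Thm2} and the plan of its proof, a lower bound from a positive integrand in the massless case followed by a comparison with the massive case, are modelled on \cite{ST1}.

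Several other ingredients are borrowed. The null structure is that of \cite{DFS3d}, and the Strichartz estimate on squares is due to Klainerman and Tataru \cite{KT}. We transfer it in the spirit of the $U^p$ spaces \cite{HHK}. Dyadic $L^2$ product estimates of the kind used below can be found in \cite{Selberg}. Auxiliary norms localised to angular sectors appear in the work of Machedon and Sterbenz \cite{MS}. Bejenaru and Tao \cite{BT} repaired a Bourgain space by passing to a sum of spaces, and used well-posedness to control the higher iterates in a proof of ill-posedness. The wave packets in Section \ref{IllSection} are standard Knapp examples.

Theorem \ref{Thm1} is proved in Section \ref{WellSection}, and Theorems \ref{Thm2} and \ref{Thm3} in Section \ref{IllSection}.

\section{Local well-posedness of DKG above the threshold}\label{WellSection}

Fix $(s,r)$ satisfying \eqref{Region}. Since $r>1/4$, $s>-1/4$ and $s<r<s+1$, we can fix $p$ with
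\begin{equation}\label{p}
  \left\vert r-s-\frac12 \right\vert < p < \min\left(\frac12,r+s\right).
\end{equation}
Implicit constants may depend on $s,r,p$. We write $\widehat u$ and $\widetilde u$ for the spatial and space-time Fourier transforms, $L^qL^b$ for $L^q_tL^b_x$, and $\norm{\cdot}_2$ for the norm of $L^2(\R^{1+2})$. The letters $N,L$ denote dyadic numbers $\ge 1$.

\subsection{Preliminaries}

\subsubsection{Null structure and blocks}

For a unit vector $\omega\in\R^2$ let $\Pi(\omega)=\frac12(I+\alpha\cdot\omega)$. The matrices $\Pi(\pm\omega)$ are complementary orthogonal projections, and $\beta\Pi(\omega)=\Pi(-\omega)\beta$. Hence, for unit vectors $\omega$ and $e$,
\begin{equation}\label{Null}
  \beta = \beta\Pi(-\omega)+\Pi(-\omega)\beta,
  \qquad
  \abs{\Pi(-\omega)\Pi(e)} \lesssim \abs{e-\omega}.
\end{equation}
Let $\Pi_\pm$ be the multiplier with symbol $\Pi(\pm\xi/\abs{\xi})$, so that $-i\alpha\cdot\nabla\,\Pi_\pm=\pm\abs{D}\Pi_\pm$. Put $U_\pm(t)=e^{\mp it\abs{D}}$.

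Choose an even function $\chi_1\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set $\chi_N(y)=\chi_1(y/N)-\chi_1(2y/N)$ for $N\ge2$. Let $P^\pm_{N,L}$ have the symbol $\chi_N(\abs{\xi})\chi_L(\tau\pm\abs{\xi})$. A \emph{block} of type $(N,L,\pm)$ is an $L^2$ function whose Fourier transform vanishes outside the support of this symbol. We call $N$ its frequency and $L$ its modulation, and on its Fourier support we write $e=\pm\xi/\abs{\xi}$. A \emph{spinor block} is a $\C^2$ valued block with $\Pi_\pm u=u$. Complex conjugation reverses the sign of a scalar block.

For a block we set
\[
  \norm{u}_X = L^{1/2}\norm{u}_2,
  \qquad
  \norm{u}_S = L^{1/4}\left(\norm{u}_2+\norm{\widehat u}_{L^2_\xi L^4_t}\right).
\]
Minkowski's inequality and Bernstein's inequality in $t$, for fixed $\xi$, give
\begin{equation}\label{S}
  \norm{u}_{L^\infty L^2}+L^{1/4}\norm{u}_{L^4L^2} \lesssim \norm{u}_S \lesssim \norm{u}_X.
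\end{equation}
Bounded multipliers in $\xi$ act boundedly in both norms. Both norms are also \emph{square summable}: if $u^j$ are the Fourier restrictions of $u$ to sets of $\xi$ with bounded overlap, then $\sum_j\norm{u^j}^2\lesssim\norm{u}^2$.

\subsubsection{A Strichartz estimate}

\begin{lemma}\label{Strichartz}
Let $1\le\mu\le N$. Suppose that on the Fourier support of $u\in L^2$ we have $\abs{\xi}\lesssim N$ and $\abs{\tau\pm\abs{\xi}}\lesssim L$, and that $\xi$ lies in a square of side $O(\mu)$. Then
\[
  \norm{u}_{L^qL^\infty} \lesssim \mu^{1/2}N^{1/4}L^{1/4}\norm{u}_{L^qL^2} \qquad (q=2,4).
\]
\end{lemma}

\begin{proof}
If $\widehat f$ has the stated support in $\xi$, then
\begin{equation}\label{KTest}
  \norm{U_\pm(t)f}_{L^4L^\infty}\lesssim\mu^{1/2}N^{1/4}\norm{f}_{L^2}.
\end{equation}
When the square is at distance $O(\mu)$ from the origin, this is the usual Strichartz estimate summed over dyadic annuli. When the distance is $d\gg\mu$, van der Corput's lemma in the transverse direction bounds the kernel of the smoothly localised propagator by $C\mu(d/\abs{t})^{1/2}$. Then \eqref{KTest} follows from $TT^*$ and the Hardy-Littlewood-Sobolev inequality.

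The function $v(t)=U_\pm(-t)u(t)$ has time frequencies $O(L)$. Thus $v=\zeta_L*v$, where $\zeta_L(t)=L\zeta(Lt)$ for a fixed Schwartz function $\zeta$. By Jensen's inequality,
\[
  \norm{u(t)}_{L^\infty}^q \lesssim \int\abs{\zeta_L(t-t')}\,\norm{U_\pm(t)v(t')}_{L^\infty}^q\,dt'.
\]
Integrate in $t$, and use H\"older's inequality, \eqref{KTest} and $\norm{\zeta_L}_{L^{(4/q)'}}\lesssim L^{q/4}$.
\end{proof}

\subsubsection{Geometry of the interactions}

Let $u_0$ be a scalar block and $u_1,u_2$ spinor blocks, of types $(N_j,L_j,\pm_j)$. Both nonlinearities are dual to the form
\[
  I = I(u_0,u_1,u_2) = \iint u_0\ip{\beta u_1}{u_2}\,dx\,dt.
\]
It involves only triples $(\tau_j,\xi_j)\in\supp\widetilde u_j$ with $(\tau_0,\xi_0)+(\tau_1,\xi_1)=(\tau_2,\xi_2)$, which we call \emph{interacting}. We may assume that such triples exist, so that the two largest $N_j$ are comparable. Throughout this section, $\{i,j,k\}=\{0,1,2\}$, where $L_k$ is the largest modulation and ties are resolved in favour of the smaller index. We put
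\begin{gather*}
  \mu=\min(N_0,N_1,N_2), \qquad \lambda=\max(N_0,N_1,N_2), \qquad n=\min(N_1,N_2),
  \\
  \kappa=\lambda/N_k, \qquad L_*=\max(L_i,L_j), \qquad \Gamma=\mu^{3/4}n^{-1/2}.
\end{gather*}
Note that $\kappa\sim1$ unless $N_k=\mu$, and that
\begin{equation}\label{kappa}
  \min(N_i,N_j)\sim\mu\kappa, \qquad N_iN_j/N_k\sim\mu\kappa^2.
\end{equation}

Write $\rho_j=\pm_j\abs{\xi_j}$, so that $\xi_j=\rho_je_j$. An interacting triple satisfies $\abs{\rho_0+\rho_1-\rho_2}\lesssim L_k$ and
\begin{equation}\label{Identities}
  \rho_0\rho_1\abs{e_0-e_1}^2=(\rho_0+\rho_1)^2-\rho_2^2,
  \qquad
  \rho_1\rho_2\abs{e_1-e_2}^2=\rho_0^2-(\rho_2-\rho_1)^2,
\end{equation}
as well as the second identity with $0$ and $1$ interchanged. Each right side contains the factor $\rho_0+\rho_1-\rho_2$. Therefore
\begin{equation}\label{Angle}
  \min(\abs{\xi_l},\abs{\xi_{l'}})\,\abs{e_l-e_{l'}}^2\lesssim L_k \qquad (l\ne l').
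\end{equation}

We shall often \emph{reduce to squares}. This means keeping a factor of frequency $\mu$ and cutting the other two along a grid of mesh $\mu$ in $\xi$. Each piece of one interacts with $O(1)$ pieces of the other. So if these two factors are measured in square summable norms, we may assume that all three have spatial Fourier support in squares of side $O(\mu)$.

\begin{lemma}\label{Transversal}
If $\abs{e_i-e_j}\gtrsim\sigma>0$ for all interacting triples, then
\[
  \int(\abs{\widetilde u_0}*\abs{\widetilde u_1})\,\abs{\widetilde u_2}\,d\tau\,d\xi
  \lesssim\left(\frac{\mu L_iL_j}{\sigma}\right)^{1/2}\norm{u_0}_2\norm{u_1}_2\norm{u_2}_2.
\]
\end{lemma}

\begin{proof}
Reduce to squares. By the Cauchy-Schwarz inequality it is enough to show that, for fixed $(\tau_k,\xi_k)$ with $\xi_k\neq0$, the admissible $(\tau_i,\xi_i)$ have measure $O(\mu L_iL_j/\sigma)$. For given $\xi_i$, the variable $\tau_i$ lies in an interval of length $O(\min(L_i,L_j))$. The function $\xi_i\mapsto\rho_0+\rho_1-\rho_2$ must take its values in an interval of length $O(L_*)$, and at admissible points its gradient has length $\abs{e_i-e_j}\gtrsim\sigma$. Almost all of its level sets are ellipses or branches of hyperbolas, and these have length $O(\mu)$ inside the square. The coarea formula gives the claim.
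\end{proof}

\subsection{The norms for the spinor}

We now bring in $L^1_x$.

\begin{definition}
Let $N\ge2$ and $\gamma=\min(1,(L/N)^{1/2})$. A spinor block of type $(N,L,\pm)$ is an \emph{atom with direction $\omega$} if $\abs{e-\omega}\le\gamma$ on its Fourier support. For a spinor block $u$, let
\[
  \norm{u}_Y=N^{3/4}L^{1/2}\inf\sum_l\left(\norm{u^l}_{L^2L^1}+\norm{u^l}_{L^4L^1}\right)\in[0,\infty],
\]
the infimum being over finite decompositions of $u$ into atoms $u^l$ of the same type. If $N=1$, we set $\norm{u}_Y=\infty$ for $u\neq0$.
\end{definition}

The spatial Fourier support of an atom has area $O(N^{3/2}L^{1/2})$, and $\abs{\widehat u(t,\xi)}\le\norm{u(t)}_{L^1}$. It follows that $\norm{u}_S\lesssim\norm{u}_Y$.

\begin{definition}
Let $u$ be a spinor block. If $p\le1/4$, set
\[
  \norm{u}_Z=\sup_{z\ge1}\,z^{p-1/2}\inf_{u=u'+u''}\left(z^{1/4}\norm{u'}_X+z^{1/2}\norm{u''}_Y\right),
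\]
where $u',u''$ are spinor blocks of the same type as $u$. If $p>1/4$, set
\[
  \norm{u}_Z=\norm{\Lambda^{p-1/4}u}_X,
\]
where $\Lambda$ denotes both the symbol $1+\abs{\abs{\tau}-\abs{\xi}}$ and its multiplier.
\end{definition}

For $s\le0$ one can always choose $p\le1/4$, so the second norm is needed only for positive $s$. In both cases
\begin{equation}\label{Z}
  \norm{u}_S\lesssim\norm{u}_Z\lesssim L^{3/4}\norm{u}_2.
\end{equation}
Moreover, $\norm{u}_Z\le\norm{u}_X$ if $p\le1/4$, while $\norm{u}_X\le\norm{u}_Z$ if $p>1/4$.

\subsection{Estimates for single blocks}

The first lemma shows what it costs to use $X$ or $Y$ for the wave with the largest modulation.

\begin{lemma}\label{Trilinear}
We have
\begin{alignat}{2}
  \label{TX}
  \abs{I}&\lesssim\Gamma\kappa^{1/4}\norm{u_k}_X\norm{u_i}_S\norm{u_j}_S,&&
  \\
  \label{TY}
  \abs{I}&\lesssim\Gamma\kappa^{1/2}\norm{u_k}_Y\norm{u_i}_S\norm{u_j}_S&\qquad&\text{if $k\ne0$},
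  \\
  \label{T0}
  \abs{I}&\lesssim\Gamma\norm{u_0}_X\norm{u_1}_S\norm{u_2}_S&&\text{if $k=0$}.
\end{alignat}
If $\Lambda\lesssim\Lambda_k$ on the Fourier support of $u_k$, then
\begin{equation}\label{TL}
  \abs{I}\lesssim\Gamma\min(\kappa,\Lambda_k)^{1/4}L_*^{-1/4}\norm{u_0}_X\norm{u_1}_X\norm{u_2}_X.
\end{equation}
If $k=2$ and $\Lambda\sim\Lambda_2$ on the Fourier support of $u_2$, then
\begin{equation}\label{TT}
  \abs{I}\lesssim\Gamma\kappa^{1/2}\Lambda_2^{-1/4}\norm{u_0}_X\norm{u_1}_X\norm{u_2}_X.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\min(1,(L_k/n)^{1/2})$. By \eqref{Angle}, interacting triples have $\abs{e_1-e_2}\lesssim\theta$. Also
\begin{equation}\label{thetaGamma}
  \theta L_k^{-1/2}\mu^{3/4}\le\Gamma.
\end{equation}

\emph{Proof of \eqref{TX}.} Divide the circle into arcs of length comparable to $\theta$, and cut $u_1,u_2$ according to the arc containing $e$. Each piece of one meets $O(1)$ pieces of the other, so by square summability we may assume that $\abs{e_1-\omega},\abs{e_2-\omega}\lesssim\theta$ for a fixed $\omega$. Inserting \eqref{Null}, we write $I$ as a sum of two integrals, in each of which one spinor carries a multiplier in $\xi$ of size $O(\theta)$. We have thus gained a factor $\theta$, and are left with a plain product.

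Reduce to squares, and label the indices so that $N_i\le N_j$. By Lemma \ref{Strichartz}, \eqref{S} and \eqref{kappa},
\begin{equation}\label{Holder}
  \norm{u_k}_2\norm{u_i}_{L^4L^\infty}\norm{u_j}_{L^4L^2}
  \lesssim L_k^{-1/2}\mu^{3/4}\kappa^{1/4}L_j^{-1/4}\norm{u_k}_X\norm{u_i}_S\norm{u_j}_S.
\end{equation}
Together with \eqref{thetaGamma} this proves \eqref{TX}.

\emph{Proof of \eqref{TL}.} Make the same reductions. If we put $u_i$ in $L^2L^\infty$ and $u_j$ in $L^\infty L^2$, we obtain the right side of \eqref{Holder} with $L_i^{-1/4}$ in place of $L_j^{-1/4}$. This gives the factor $\kappa^{1/4}L_*^{-1/4}$, which suffices unless $N_k=\mu$. In that case split $u_k$ according to the sign of $\tau$. Lemma \ref{Strichartz} gives
\[
  \norm{u_k}_{L^2L^\infty}\lesssim\mu^{3/4}\Lambda_k^{1/4}\norm{u_k}_2.
\]
Of the other two blocks, put one with modulation $L_*$ in $L^2L^2$ and the remaining one in $L^\infty L^2$. This gives the factor $\Lambda_k^{1/4}L_*^{-1/2}$.

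\emph{Proof of \eqref{TY}.} We may take $u_k$ to be an atom, with direction $\omega$ and aperture $\gamma\le\theta$. The other spinor may then be restricted to $\abs{e-\omega}\lesssim\theta$. The symbol $\Pi(-\omega)\Pi(e)$, cut off smoothly to a neighbourhood of the sector of $u_k$, is $\gamma$ times a bump function adapted to a rectangle with sides $N_k$ and $N_k\gamma$. Its kernel has $L^1$ norm $O(\gamma)$, so
\[
  \norm{\Pi(-\omega)u_k}_{L^2L^1}\lesssim\theta\norm{u_k}_{L^2L^1}.
\]
Thus \eqref{Null} again yields a factor $\theta$. Now use H\"older's inequality with $u_k\in L^2L^1$ and $u_i,u_j\in L^4L^\infty$. If $N_k=\mu$, we reduce to squares without cutting $u_k$, and Lemma \ref{Strichartz} gives the constant
\[
  \theta\mu^{-3/4}L_k^{-1/2}\cdot\mu\lambda^{1/2}\le\Gamma\kappa^{1/2}.
\]
Otherwise $N_k\sim\lambda$. We then apply Lemma \ref{Strichartz} with squares of sides $N_i$ and $N_j$, and get the constant $\theta\lambda^{-3/4}L_k^{-1/2}\cdot\mu^{3/4}\lambda^{3/4}\le\Gamma$.

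\emph{Proof of \eqref{T0}.} By \eqref{TX} we may assume $N_0=\mu\ll\lambda$, so that $n\sim\lambda$. If $\pm_1=\pm_2$, then $\abs{\rho_2-\rho_1}\lesssim\mu$, and \eqref{Identities} gives $\abs{e_1-e_2}\lesssim(\mu L_0)^{1/2}/\lambda$. Repeating the proof of \eqref{TX} with this smaller angle, we gain $\kappa^{-1/2}$, which is more than enough.

If $\pm_1\ne\pm_2$, then $L_0\gtrsim\lambda$ and $\abs{e_1-e_2}\gtrsim1$. Lemma \ref{Transversal} gives
\[
  \abs{I}\lesssim\mu^{1/2}(L_1L_2)^{1/4}\norm{u_0}_2\norm{u_1}_S\norm{u_2}_S.
\]
On the other hand, Bernstein's inequality in $x$ gives
\[
  \abs{I}\le\norm{u_0}_{L^2L^\infty}\norm{u_1}_{L^4L^2}\norm{u_2}_{L^4L^2}
  \lesssim\mu(L_1L_2)^{-1/4}\norm{u_0}_2\norm{u_1}_S\norm{u_2}_S.
\]
Take the geometric mean and use $\norm{u_0}_2\lesssim\lambda^{-1/2}\norm{u_0}_X$.

\emph{Proof of \eqref{TT}.} By \eqref{TL} we may assume $\Lambda_2\gg L_*$. Since $\rho_0+\rho_1=-\tau_2+O(L_*)$, we have $\abs{\abs{\rho_0+\rho_1}-\abs{\xi_2}}\sim\Lambda_2$, and hence also $\abs{\rho_0+\rho_1}+\abs{\xi_2}\gtrsim N_2$. By \eqref{Identities} and \eqref{kappa},
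\[
  \abs{e_0-e_1}^2\gtrsim\frac{\Lambda_2N_2}{N_0N_1}\sim\frac{\Lambda_2}{\mu\kappa^2}.
\]
By \eqref{Null}, $\abs{\ip{\beta\widetilde u_1}{\widetilde u_2}}\lesssim\theta\abs{\widetilde u_1}\abs{\widetilde u_2}$ on interacting triples. Now apply Lemma \ref{Transversal} and \eqref{thetaGamma}.
\end{proof}

Let $R_\pm$ be the multiplier $(\tau\pm\abs{\xi}+i)^{-1}$, and consider the spinor block
\[
  G=P^{\pm_2}_{N_2,L_2}R_{\pm_2}\Pi_{\pm_2}(u_0\beta u_1).
\]
By duality, $\norm{G}_X$ is controlled by the supremum of $\abs{I}$ over $\norm{u_2}_X\le1$. When $G$ has the lowest frequency and the highest modulation, \eqref{TX} loses a factor $(\lambda/\mu)^{1/4}$. The main point of the proof is that there is no such loss in $Y$.

\begin{lemma}\label{Production}
If $k=2$ and $N_2=\mu\ge2$, then $\norm{G}_Y\lesssim\mu^{1/4}\norm{u_0}_S\norm{u_1}_S$.
\end{lemma}

\begin{proof}
Let $\gamma=\min(1,(L_2/\mu)^{1/2})$. Using a smooth partition of unity in $e_2$, write $G$ as a sum of atoms $G^\omega$, with $\omega$ in a maximal $\gamma/4$-separated subset of the circle. By \eqref{Angle}, $G^\omega$ depends only on the Fourier restrictions $u_0^\omega,u_1^\omega$ of $u_0,u_1$ to $\abs{e-\omega}\le C\gamma$. Let $K^\omega$ be the product of the angular cutoff with $P^{\pm_2}_{N_2,L_2}R_{\pm_2}\Pi_{\pm_2}$. By \eqref{Null},
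\[
  G^\omega=K^\omega\bigl(u_0^\omega\beta\Pi(-\omega)u_1^\omega\bigr)+K^\omega\Pi(-\omega)\bigl(u_0^\omega\beta u_1^\omega\bigr).
\]
On the support of the symbol of $K^\omega$, use the linear coordinates
\[
  \frac{\tau+\xi\cdot\omega}{L_2},\qquad\frac{\xi\cdot\omega}{\mu},\qquad\frac{\xi\cdot\omega^\perp}{\mu\gamma}.
\]
In these coordinates the support is bounded, $e_2-\omega=O(\gamma)$ and $\pm_2\abs{\xi}-\xi\cdot\omega=O(\mu\gamma^2)=O(L_2)$, and the same bounds hold for all derivatives. Hence the kernels of $K^\omega$ and $K^\omega\Pi(-\omega)$ have $L^1(\R^{1+2})$ norms $O(1/L_2)$ and $O(\gamma/L_2)$, respectively. Also, $\Pi(-\omega)$ acts on $u_1^\omega$ as a multiplier of size $O(\gamma)$. The Cauchy-Schwarz inequality in $x$ now gives, for $q=2,4$,
\[
  \norm{G^\omega}_{L^qL^1}\lesssim\frac{\gamma}{L_2}\norm{u_0^\omega}_{L^\infty L^2}\norm{u_1^\omega}_{L^qL^2}
  \lesssim(\mu L_2)^{-1/2}\norm{u_0^\omega}_S\norm{u_1^\omega}_S.
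\]
Sum over $\omega$ by square summability, and multiply by $\mu^{3/4}L_2^{1/2}$.
\end{proof}

In the next statement, $\lessapprox$ allows a factor $C\log^2(2\lambda)$.

\begin{proposition}\label{Blocks}
For all types of blocks,
\begin{align}
  \label{BlockDirac}
  \norm{G}_Z&\lessapprox\Gamma\left(\frac{\lambda}{N_0}\right)^{1/4}\left(\frac{\lambda}{N_1}\right)^{1/2-p}\left(\frac{\lambda}{N_2}\right)^{p}\norm{u_0}_X\norm{u_1}_Z,
  \\
  \label{BlockWave}
  \abs{I}&\lessapprox\Gamma\left(\frac{\lambda}{n}\right)^{1/2-p}\norm{u_0}_X\norm{u_1}_Z\norm{u_2}_Z.
\end{align}
\end{proposition}

\begin{proof}
For \eqref{BlockDirac} it suffices to obtain the constants $\Gamma\kappa^{1/4}$, $\Gamma\kappa^{1/2-p}$ and $\Gamma\kappa^p$ when $k=0$, $1$ and $2$, respectively. The case $k=0$ of \eqref{BlockWave} follows from \eqref{T0}, and for $k\ne0$ it suffices to obtain $\Gamma\kappa^{1/2-p}$.

\emph{The case $p\le1/4$.} If $k\ne0$, take $z=\kappa$ in the definition of $\norm{u_k}_Z$. Then \eqref{TX} and \eqref{TY} give
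\begin{equation}\label{TZ}
  \abs{I}\lesssim\Gamma\kappa^{1/2-p}\norm{u_k}_Z\norm{u_i}_S\norm{u_j}_S.
\end{equation}
This proves \eqref{BlockWave}. Since $\norm{G}_Z\le\norm{G}_X$, the bounds \eqref{TX} and \eqref{TZ} also prove \eqref{BlockDirac}, except when $k=2$ and $N_2=\mu$.

In that case $\Gamma=\mu^{1/4}$. Normalise $\norm{u_0}_X=\norm{u_1}_Z=1$. If $\mu=1$, Bernstein's inequality gives $\norm{G}_X\lesssim\norm{u_0u_1}_{L^2L^1}\lesssim1$. If $\mu\ge2$, then \eqref{TX} and Lemma \ref{Production} give
\[
  \norm{G}_Z\lesssim\Gamma\sup_{z\ge1}z^{p-1/2}\min\left(z^{1/4}\kappa^{1/4},z^{1/2}\right)=\Gamma\kappa^p.
\]

\emph{The case $p>1/4$.} Put $\nu=p-1/4\in(0,1/4)$. Cut $u_1$ and $u_2$ into pieces on which $\Lambda$ has dyadic size $\Lambda_1$ and $\Lambda_2$. Each has $O(\log(2\lambda))$ pieces, since $\Lambda\sim L$ on a block with $L\gg N$. For $k\ne0$ we use \eqref{TL} together with
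\begin{equation}\label{Min}
  \min(\kappa,\Lambda_k)^{1/4}\le\kappa^{1/2-p}\Lambda_k^\nu,
\end{equation}
and \eqref{BlockWave} follows.

For \eqref{BlockDirac} we must bound $I$ with $u_2$ measured by $\Lambda_2^{-\nu}\norm{u_2}_X$. If $k\ne2$, then $\Lambda_2\lesssim L_2\le L_*$, so $L_*^{-1/4}\lesssim\Lambda_2^{-\nu}$. Thus \eqref{TL} suffices, combined with \eqref{Min} when $k=1$. If $k=2$, then \eqref{TL} and \eqref{TT} give the constant
\[
  \Gamma\kappa^{1/4}\min(1,\kappa/\Lambda_2)^{1/4}\le\Gamma\kappa^p\Lambda_2^{-\nu}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

Define $\mathcal X^r\subset L^2_tH^r$ and $\mathcal Z^s_\pm\subset\Pi_\pm L^2_tH^s$ by the norms
\begin{align*}
  \norm{\varphi}_{\mathcal X^r}^2&=\sum_NN^{2r}\Bigl(\sum_L\norm{P^+_{N,L}\varphi}_X\Bigr)^2,
  \\
  \norm{\psi}_{\mathcal Z^s_\pm}^2&=\sum_NN^{2s}\Bigl(\sum_L\norm{P^\pm_{N,L}\psi}_Z\Bigr)^2.
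\end{align*}
By \eqref{S} and \eqref{Z} these are Banach spaces, continuously embedded in $(L^2\cap C_b)(\R;H^r)$ and $(L^2\cap C_b)(\R;H^s)$. We first sum the block estimates, then solve a problem with small data, and finally rescale.

\subsubsection{Step 1: Bilinear estimates}

We claim that, for all choices of signs,
\begin{align}
  \label{BilinearDirac}
  \norm{R_{\pm_2}\Pi_{\pm_2}((\re\varphi)\beta\psi)}_{\mathcal Z^s_{\pm_2}}&\lesssim\norm{\varphi}_{\mathcal X^r}\norm{\psi}_{\mathcal Z^s_{\pm_1}},
  \\
  \label{BilinearWave}
  \norm{R_+\ip{\beta\psi}{\psi'}}_{\mathcal X^{r-1}}&\lesssim\norm{\psi}_{\mathcal Z^s_{\pm_1}}\norm{\psi'}_{\mathcal Z^s_{\pm_2}}.
\end{align}
Expand the inputs and the output in blocks, and write $K=\lambda/\mu$. The constant in \eqref{BlockDirac}, multiplied by $N_2^sN_0^{-r}N_1^{-s}$, is comparable to
\[
  \mu^{1/4-r}\times
  \begin{cases}
    K^{-1/4}&\text{if $N_0=\mu$},\\
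    K^{1/2+s-r-p}&\text{if $N_1=\mu$},\\
    K^{p-r-s}&\text{if $N_2=\mu$}.
  \end{cases}
\]
The output blocks in \eqref{BilinearWave} are estimated by duality, with $u_0$ as the test function. The constant in \eqref{BlockWave}, multiplied by $N_0^{r-1}(N_1N_2)^{-s}$, is comparable to
\[
  \mu^{r-3/4-2s}\times
  \begin{cases}
    K^{-1/2-2s}&\text{if $N_0=\mu$},\\
    K^{r-s-1/2-p}&\text{if $n=\mu$}.
  \end{cases}
\]
By \eqref{Region} and \eqref{p}, all these exponents are negative. So each expression is $O(\lambda^{-\delta})$ for some $\delta>0$.

Summing over output modulations $L\le\lambda^{C_1}$ costs one more logarithm. For larger $L$ we use \eqref{Z} and the crude bound $\norm{uv}_2\lesssim\lambda\norm{u}_S\norm{v}_S$. These give the constant $\lambda^{C_2}L^{-1/4}$, with $C_2$ depending only on $s,r$. Its sum over $L>\lambda^{C_1}$ is $O(\lambda^{-\delta})$ if $C_1$ is large. The input modulations are summed by the $\ell^1$ structure of the norms, and the remaining factor $\lambda^{-\delta}\log^3(2\lambda)$ is summable over all three frequencies. This proves the claim. It also shows that the block expansions of the products converge as distributions. For inputs in $L^2$ their sums are the ordinary products.

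\subsubsection{Step 2: Small data and small masses}

To prepare for Step 3, we include two given real functions $V(x)$ and $W(x)$, with $\widehat V$ supported in $\abs{\xi}\le2$:
\begin{equation}\label{Modified}
\begin{aligned}
  (-i\partial_t-i\alpha\cdot\nabla)\psi&=(\phi+V-M)\beta\psi,
  \\
  (\square+m^2)\phi&=\ip{\beta\psi}{\psi}+W.
\end{aligned}
\end{equation}
Let $A=(m_0^2-\Delta)^{1/2}$, where $m_0>0$ is a small constant. Put $\varphi=\phi+iA^{-1}\partial_t\phi$, with initial value $\varphi_0$, and $\psi_\pm=\Pi_\pm\psi$. With $\phi=\re\varphi$ and $\psi=\psi_++\psi_-$, the system \eqref{Modified} is equivalent for $\abs{t}\le1$ to
\begin{align*}
  (-i\partial_t\pm\abs{D})\psi_\pm&=\Pi_\pm(\phi\beta\psi)+F_\pm,
  \\
  (-i\partial_t+\abs{D})\varphi&=A^{-1}\ip{\beta\psi}{\psi}+F_0,
\end{align*}
where
\begin{align*}
  F_\pm&=\Pi_\pm\bigl((V-M)\beta\psi\bigr),
  \\
  F_0&=(\abs{D}-A)\varphi+A^{-1}\bigl((m_0^2-m^2)\phi+\chi_1(t)W\bigr).
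\end{align*}

Define
\[
  E_\pm(f,F)=\chi_1(t)\Bigl(U_\pm(t)f+i\int_0^tU_\pm(t-t')F(t')\,dt'\Bigr).
\]
Both $E_\pm(f,F)$ and $(-i\partial_t\pm\abs{D})E_\pm(f,F)$ are bounded in $L^2_tH^s$ by a constant times $\norm{f}_{H^s}+\norm{F}_{L^2_tH^s}$. By \eqref{Z}, the same bound holds for $E_\pm(f,F)$ in $\mathcal Z^s_\pm$ when $f$ and $F$ lie in the range of $\Pi_\pm$. Similarly, $E_+$ maps $H^r\times L^2_tH^r$ into $\mathcal X^r$.

Set $G_\pm=R_\pm\Pi_\pm(\phi\beta\psi)$ and $G_0=R_+A^{-1}\ip{\beta\psi}{\psi}$. Since $(-i\partial_t\pm\abs{D})R_\pm=1-iR_\pm$, any solution of
\begin{equation}\label{FixedPoint}
\begin{aligned}
  \psi_\pm&=G_\pm+E_\pm\bigl(\Pi_\pm\psi_0-G_\pm(0),\,iG_\pm+F_\pm\bigr),
  \\
  \varphi&=G_0+E_+\bigl(\varphi_0-G_0(0),\,iG_0+F_0\bigr)
\end{aligned}
\end{equation}
solves \eqref{Modified}, \eqref{Data} for $\abs{t}\le1$.

In the real Banach space $\mathcal Z^s_+\times\mathcal Z^s_-\times\mathcal X^r$, equation \eqref{FixedPoint} has the form
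\[
  \mathbf u=\mathbf u_0+\mathcal L\mathbf u+\mathcal B(\mathbf u,\mathbf u).
\]
Here $\mathbf u_0$ is a bounded linear function of the data and of $W\in H^{r-1}$. The bilinear map $\mathcal B$ is bounded by Step 1, and
\[
  \norm{\mathcal L}\lesssim\abs{M}+\norm{\widehat V}_{L^1}+m_0+m^2/m_0
\]
with a constant independent of $m_0$. Fix $m_0$ small. Then there is an $\varepsilon_0>0$ such that \eqref{FixedPoint} is a contraction on a small ball whenever
\begin{equation}\label{Small}
  \norm{(\psi_0,\phi_0,\phi_1)}_{\HH^{s,r}}+\norm{\widehat V}_{L^1}+\norm{W}_{H^{r-1}}+\abs{M}+\abs{m}<\varepsilon_0.
\end{equation}
For $\varepsilon_0$ small enough, the fixed point is a uniformly convergent power series in the quantities appearing in \eqref{Small}. It is therefore analytic and Lipschitz in all of them.

The construction commutes with spatial translations. For $H^\infty$ data and $W\in H^\infty$, the translated data and coefficients depend smoothly on the translation parameter. So does the solution, which therefore belongs to $C([-1,1];H^\infty)$. It is then the classical solution, which is unique by the energy inequality.

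We record a consequence for use in Section \ref{IllSection}. Take $V=W=0$, and let $d$ be smooth data satisfying \eqref{Small}. Taylor's formula gives
\begin{equation}\label{Expansion}
  (\psi,\phi,\partial_t\phi)=\mathcal S_1(d)+\mathcal S_2(d,d)+O\bigl(\norm{d}_{\HH^{s,r}}^3+\abs{M}+\abs{m}\bigr)
\end{equation}
in $C([0,1];\HH^{s,r})$, with $\mathcal S_1$ bounded and linear, and $\mathcal S_2$ bounded and bilinear. By differentiating the equations in the amplitude, one sees that $\mathcal S_1(d)$ is the free massless solution and that $\mathcal S_2(d,d)$ is the quadratic Duhamel term formed from it.

\subsubsection{Step 3: Large data}

Let the data have norm less than $R$, and apply \eqref{Scaling} with $\ell\le1$. Because $s>-1/4$ and $r>1/4$, the new data satisfy
\[
  \norm{\psi_0}_{H^s}+\norm{\abs{D}^{1/4}\phi_0}_{H^{r-1/4}}+\norm{\phi_1}_{H^{r-1}}\lesssim\ell^{1/4}R,
  \qquad
  \norm{\phi_0}_{L^2}\le R,
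\]
and the new masses are $O(\ell)$. In terms of the new quantities, put $V=\chi_1(\abs{D})\phi_0$ and $W=(\Delta-m^2)V$. Then DKG for $(\psi,\phi)$ is equivalent to \eqref{Modified} for $(\psi,\phi-V)$. Since $\abs{\xi}^{-1/4}$ is locally square integrable,
\[
  \norm{\widehat V}_{L^1}+\norm{W}_{H^{r-1}}+\norm{\phi_0-V}_{H^r}=O(\ell^{1/4}R).
\]
Thus \eqref{Small} holds if $\ell$ is small in terms of $R$ and the original masses. The functions $V$ and $W$ depend linearly on the data. Undoing the scaling, we obtain Theorem \ref{Thm1} with $T=\ell$.

\section{Ill-posedness of DKG below the threshold}\label{IllSection}

For Theorem \ref{Thm2} we solve the equations twice. In the first run, a small spinor generates a scalar wave from zero scalar data. In the second, a small multiple of that wave acts on another small spinor and gives it a large integral. One of the two runs must inflate the norm, whatever $D_0$ and $D_1$ may be.

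All the examples are built from three wave packets. Let $\mu_0\le\mu\le\lambda$, where $\mu_0$ is a large constant. Fix a smooth $h\ge0$ supported in the disc $\abs{\xi}\le10^{-2}$, with $h(0)>0$. For each of the centres
\[
  a=(\mu,\mu^{1/2}),\qquad c=(\lambda,0),\qquad b=a+c,
\]
denoted generically by $\zeta=(\zeta^1,\zeta^2)$, put
\[
  h_\zeta(\xi)=\mu^{-3/4}h\left(\frac{\xi^1-\zeta^1}{\mu},\frac{\xi^2-\zeta^2}{\mu^{1/2}}\right).
\]
For $\xi^1>0$, let $\vartheta=\vartheta(\xi)\in(-\pi/2,\pi/2)$ be the polar angle, and set $w(\xi)=(\cos\frac\vartheta2,\,i\sin\frac\vartheta2)^\intercal$. Then
\[
  (\alpha\cdot\xi)w(\xi)=\abs{\xi}w(\xi),
  \qquad
  \ip{\beta w(\xi)}{w(\xi')}=i\sin\frac{\vartheta(\xi)-\vartheta(\xi')}{2}.
\]
The formula
\[
  \widehat\Psi_\zeta(t,\xi)=e^{-it\abs{\xi}}h_\zeta(\xi)w(\xi)
\]
therefore defines free massless Dirac waves, with $L^2$ norms comparable to $1$.

Their interaction is described by
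\begin{align*}
  Q(\xi,\xi')&=h_a(\xi)h_c(\xi')h_b(\xi+\xi')\sin\frac{\vartheta(\xi)-\vartheta(\xi+\xi')}{2},
  \\
  \Omega(\xi,\xi')&=\abs{\xi}+\abs{\xi'}-\abs{\xi+\xi'}.
\end{align*}
The quantity $\mu^{1/2}\tan\vartheta$ lies in $[0.98,1.03]$ on $\supp h_a$, and in $[0,0.51]$ on $\supp h_b$. So the sine in $Q$ is positive and comparable to $\mu^{-1/2}$. Moreover, $\Omega\le(\abs{\xi}-\xi^1)+(\abs{\xi'}-\xi'^1)$, and $\abs{\xi}-\xi^1\le(\xi^2)^2/(2\xi^1)$. It follows that
\begin{equation}\label{Positive}
  Q\ge0,\qquad\iint Q\,d\xi\,d\xi'\sim\mu^{1/4},\qquad0\le\Omega\le1\quad\text{on $\supp Q$}.
\end{equation}

\subsection{The massless case at unit scale}\label{Massless}

Take $\mu=\lambda$ and
\[
  f=\lambda^{1/4}(\Psi_a+\Psi_b)(0),\qquad g=\lambda^{1/4}\Psi_c(1).
\]
Both have $H^\sigma$ norm comparable to $\lambda^{\sigma+1/4}$ for each $\sigma$. We use the notation $\phi[t]=(\phi(t),\partial_t\phi(t))$. Let $\Theta$ solve
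\[
  \square\Theta=\mathbf 1_{[0,1]}(t)\,\lambda^{1/2}\ip{\beta(\Psi_a+\Psi_b)}{\Psi_a+\Psi_b},\qquad\Theta[0]=0,
\]
and define
\[
  B=\lambda^{1/4}\int_1^2\!\!\int\Theta\,\beta\Psi_c\,dx\,dt\in\C^2.
\]
We claim that
\begin{equation}\label{B}
  \abs{B}\gtrsim1
\end{equation}
for large $\lambda$.

Of the four terms in the source of $\Theta$, only $\ip{\beta\Psi_a}{\Psi_b}$ has spatial frequencies in $-\supp h_c$. By Duhamel's formula, the second component of $B$ equals
\[
  \frac{\lambda^{3/4}}{(2\pi)^4}\iint Q\,\frac{\cos(\vartheta(\xi')/2)}{\abs{\xi'}}
  \int_1^2\!\!\int_0^1\frac{1-e^{-2i(t-t')\abs{\xi'}}}{2}\,e^{-it'\Omega}\,dt'\,dt\,d\xi\,d\xi'.
\]
Here we used $i e^{-iy}\sin y=(1-e^{-2iy})/2$. The rapidly oscillating term is $O(1/\lambda)$ after integration in $t$. So the time integral has real part at least $\frac12\cos1-O(1/\lambda)$, and \eqref{B} follows from \eqref{Positive}.

Next let $f^\circ$ and $g^\circ$ be $f$ and $g$ multiplied by $\chi_1(\abs{x}/2)$. For $\abs{x}\ge2$ and $0\le t\le1$, each integration by parts in the Fourier integral for $\Psi_\zeta$ gains a factor $\lambda^{-1/2}\abs{x}^{-1}$. Hence $f-f^\circ$ and $g-g^\circ$ are $O(\lambda^{-\infty})$ in every Schwartz seminorm. Since $\widehat g(0)=0$, we get $\int g^\circ\,dx=O(\lambda^{-\infty})$. Define $\Theta^\circ$ and $B^\circ$ as above, using the free waves with data $f^\circ$ at $t=0$ and $g^\circ$ at $t=1$. The energy inequality and the algebra property of $H^2$ give $B^\circ=B+O(\lambda^{-\infty})$.

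Given $s<-1/4$, fix $\delta\in(0,1/10)$ with
\begin{equation}\label{delta}
  s+\frac14+200\delta<0.
\end{equation}
The pair $(s_0,r_0)=(-1/4+\delta,1/4+\delta)$ satisfies \eqref{Region}, and we apply \eqref{Expansion} with these exponents. Put
\[
  \eta=\lambda^{-10\delta},\qquad\varepsilon=\eta\lambda^\delta=\lambda^{-9\delta}.
\]

The first run $(\psi^{\mathrm I},\phi^{\mathrm I})$ has the data $(\eta f^\circ,0,0)$, of size $O(\varepsilon)$ in $\HH^{s_0,r_0}$. It exists on $[0,1]$, and
\begin{equation}\label{Run1}
  \phi^{\mathrm I}[1]=\eta^2\Theta^\circ[1]+O(\varepsilon^3)=O(\varepsilon^2)\qquad\text{in $H^{r_0}\times H^{r_0-1}$}.
\end{equation}
The second run $(\psi^{\mathrm{II}},\phi^{\mathrm{II}})$ has the data $(\eta^3g^\circ,\eta\phi^{\mathrm I}[1])$, of size $O(\varepsilon^3)$, and it too exists on $[0,1]$.

By finite speed of propagation, both solutions and their iterates are supported in $\abs{x}\le6$. On functions with this support, the integral is a bounded functional for the $H^{s_0}$ norm. The linear term of $\psi^{\mathrm{II}}(1)$ has integral $O(\lambda^{-\infty})$. In the quadratic term, replacing the scalar data by $\eta^3\Theta^\circ[1]$ makes an error $O(\varepsilon^7)$, by \eqref{Run1}. After this replacement its integral is $i\eta^6B^\circ$, because the free massless Dirac flow preserves integrals. The remainder in \eqref{Expansion} is $O(\varepsilon^9)$. Thus
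\begin{equation}\label{Run2}
  \int\psi^{\mathrm{II}}(1,x)\,dx=i\eta^6B+O(\varepsilon^7).
\end{equation}
Since $\eta^6=\lambda^{-60\delta}$ and $\varepsilon^7=\lambda^{-63\delta}$, we conclude from \eqref{B} that
\begin{equation}\label{Lower}
  \Bigl\vert\int\psi^{\mathrm{II}}(1,x)\,dx\Bigr\vert\gtrsim\lambda^{-60\delta}.
\end{equation}

\subsection{The massive case and proof of Theorem \ref{Thm2}}

Let $M,m$ be arbitrary, and put $T=\lambda^{-100\delta}$. Repeat the two runs with the masses $TM$ and $Tm$. By \eqref{Expansion}, this adds errors $O(T)=o(\varepsilon^7)$ to \eqref{Run1} and \eqref{Run2}. So \eqref{Lower} remains true.

Rescale both runs by \eqref{Scaling} with $\ell=1/T$. They become solutions with masses $M,m$ on $[0,T]$, supported in $\abs{x}\le6T$. Choose $J\sim T^{-3/2}$ points at mutual distances at least $20T$ in a disc of radius $O(T^{1/4})$ about the origin. For each run, add up its translates by these points. The supports are disjoint, so the two sums are solutions. We denote them by $(\psi^{\mathrm I}_\lambda,\phi^{\mathrm I}_\lambda)$ and $(\psi^{\mathrm{II}}_\lambda,\phi^{\mathrm{II}}_\lambda)$. By construction,
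\begin{equation}\label{Link}
  \phi^{\mathrm I}_\lambda[0]=0,\qquad\phi^{\mathrm{II}}_\lambda[0]=\eta\,\phi^{\mathrm I}_\lambda[T].
\end{equation}

Since $s<0$, the rescaling increases the $H^s$ norm of a spinor by at most $T^{-1/2}$. By the triangle inequality and \eqref{delta},
\begin{equation}\label{SmallSpinors}
  \norm{\psi^{\mathrm I}_\lambda(0)}_{H^s}+\norm{\psi^{\mathrm{II}}_\lambda(0)}_{H^s}\lesssim JT^{-1/2}\lambda^{s+1/4}\sim\lambda^{s+1/4+200\delta}\to0.
\end{equation}
The rescaling multiplies the integral of a spinor by $T^{1/2}$. Testing against a fixed cutoff function and using \eqref{Lower}, we get
\begin{equation}\label{LargeSpinor}
  \norm{\psi^{\mathrm{II}}_\lambda(T)}_{H^s}\gtrsim\Bigl\vert\int\psi^{\mathrm{II}}_\lambda(T,x)\,dx\Bigr\vert\gtrsim JT^{1/2}\lambda^{-60\delta}\sim\lambda^{40\delta}\to\infty.
\end{equation}

Let $\lambda\to\infty$ through the integers. If $\phi^{\mathrm I}_\lambda[T]$ is unbounded in $D_0\times D_1$, then \eqref{Link} and \eqref{SmallSpinors} show that a subsequence of the first family has the required properties. If it is bounded, then $\phi^{\mathrm{II}}_\lambda[0]\to0$ in $D_0\times D_1$ by \eqref{Link}. The second family then has the required properties, by \eqref{SmallSpinors} and \eqref{LargeSpinor}. This proves Theorem \ref{Thm2}.

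\subsection{Proof of Theorem \ref{Thm3}}

We may assume $T\le1$, and we return to general $\mu_0\le\mu\le\lambda$. Put $\widehat\Phi(t,\xi)=e^{-it\abs{\xi}}h_c(\xi)$. Then
\[
  \mathcal J:=\int_0^T\!\!\int\Phi\ip{\beta\Psi_a}{\Psi_b}\,dx\,dt
  =\frac{i}{(2\pi)^4}\int_0^T\!\!\iint e^{-it\Omega}Q\,d\xi\,d\xi'\,dt,
\]
so \eqref{Positive} gives $\abs{\mathcal J}\gtrsim T\mu^{1/4}$.

To include the masses, replace $e^{-it\abs{\xi}}$ by $e^{-it(\alpha\cdot\xi+M\beta)}$ in $\widehat\Psi_a$ and $\widehat\Psi_b$, and by $e^{-it\sqrt{m^2+\abs{\xi}^2}}$ in $\widehat\Phi$. Since $(\alpha\cdot\xi+M\beta)^2=\abs{\xi}^2+M^2$, each Fourier transform changes by $O(\mu^{-1}h_\zeta)$. Hence $\mathcal J$ changes by $O(T\mu^{-1}\mu^{3/4})$, and the lower bound persists if $\mu_0$ is large in terms of $M,m$.

By hypothesis, the quadratic Duhamel terms are bounded on $\HH^{s,r}$. By linearity and polarisation, the bounds extend to the complex sources $\Phi\beta\Psi_a$ and $\ip{\beta\Psi_a}{\Psi_b}$. Let $\psi^{(2)}$ and $\phi^{(2)}$ solve the Dirac and Klein-Gordon equations with these sources and zero data. Integration by parts gives
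\[
  \mathcal J=-i\int\ip{\psi^{(2)}}{\Psi_b}(T,x)\,dx
  =\int\bigl(\Phi\,\partial_t\phi^{(2)}-\phi^{(2)}\,\partial_t\Phi\bigr)(T,x)\,dx.
\]
Estimating these two pairings by duality, we obtain
\[
  \mu^{1/4}\lesssim\mu^s\lambda^{r-s}
  \qquad\text{and}\qquad
  \mu^{1/4}\lesssim\mu^s\lambda^{1+s-r}
\]
for all $\mu_0\le\mu\le\lambda$. Letting $\mu=\lambda\to\infty$ gives $1/4\le r\le3/4+2s$. Letting $\lambda\to\infty$ with $\mu=\mu_0$ gives $s\le r\le1+s$. This proves Theorem \ref{Thm3}.

\end{document}
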